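\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Locating Ritz values of normal matrices by inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a normal matrix whose eigenvalues lie on the boundary of its
numerical range, and prescribe one eigenvalue of a $2$-by-$2$ compression of
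$A$. Dela Rosa and Woerdeman determined the convex hull of the possible values
of the other eigenvalue. We give a short proof of their theorem by counting the
negative eigenvalues of a $2$-by-$2$ Hermitian matrix.
\end{abstract}

\noindent\textbf{AMS classification:} 15A18, 15A29, 15A60, 47A12.

\noindent\textbf{Keywords:} Ritz values; Normal matrices; Matrix compressions;
Inertia; Isogonal conjugates.

\section{Introduction}

Let $A\in\C^{n\times n}$, and let $V\in\C^{n\times k}$ satisfy $V^*V=I_k$. One
calls $V^*AV$ a \textit{compression} of $A$, and its eigenvalues \textit{Ritz
values}. For $k=1$ the Ritz values fill the \textit{numerical range}
$W(A)=\{x^*Ax:\|x\|=1\}$, which for normal $A$ is the convex hull of the
spectrum $\sigma(A)$. For $k=2$, the choice of one Ritz value $\mu_1$ confines
the other to the set
\[
\cB_A(\mu_1):=\left\{\mu_2\in\C:\ \begin{bmatrix}\mu_1&*\\0&\mu_2\end{bmatrix}
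\text{ is a compression of }A\right\}.
\]
Holbrook, Mudalige and Pereira \cite{HMP} studied the analogous set for diagonal
compressions of normal matrices. Carden and Hansen \cite[Theorem 4]{CH} showed
that if $A$ is normal of size $3$ and $\mu_1$ is interior to the triangle $W(A)$,
then $\cB_A(\mu_1)$ is a single point, the \textit{isogonal conjugate} of
$\mu_1$ (see Section 2). Starting from an observation in \cite{CH} about size
$4$, Dela Rosa and Woerdeman \cite{DW} found the convex hull of $\cB_A(\mu_1)$
for normal matrices of any size with $\sigma(A)\subseteq\partial W(A)$. They
later studied the dependence on $\mu_1$ in \cite{DW2}. The purpose of this paper
is to give a short proof of the theorem in \cite{DW}.

Suppose that $A$ is normal and that its eigenvalues lie on $\partial W(A)$ but
not on one line. List them counterclockwise, with multiplicity, as
$\lambda_1,\ldots,\lambda_n$, and read indices modulo $n$. The symbol $\ominus$
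stands for the difference of multisets. The \textit{rank-$2$ numerical range}
$\Lambda_2(A)$ consists of all $\lambda$ such that $\lambda I_2$ is a compression
of $A$. If $\mu_1\notin\sigma(A)$ and $K$ is a noncollinear triple of
eigenvalues with $\mu_1\in\conv(K)$, let $w_K$ be the isogonal conjugate of
$\mu_1$ in $\conv(K)$, and put
\[
\cE_K(\mu_1):=\{w_K\}\cup[\sigma(A)\ominus K].
\]
For $\mu_1\in W(A)$, the region $\cR_A(\mu_1)$ of \cite{DW} is given by four
rules, the last three of which apply when $\mu_1\notin\Lambda_2(A)$.
\begin{enumerate}
\item[(R1)] If $\mu_1\in\Lambda_2(A)$, then $\cR_A(\mu_1):=W(A)$.
\item[(R2)] If $\mu_1=\lambda_i$, or if
$\mu_1\in(\lambda_i,\lambda_k)\subseteq\partial W(A)$ with $k=i\pm1$,
$\lambda_i\notin\Lambda_2(A)$ and $\lambda_k\in\Lambda_2(A)$, then
$\cR_A(\mu_1):=\conv[\sigma(A)\ominus\{\lambda_i\}]$.
\item[(R3)] If $\mu_1\in(\lambda_i,\lambda_{i+1})\subseteq\partial W(A)$ with
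$\lambda_i,\lambda_{i+1}\notin\Lambda_2(A)$, then
$\cR_A(\mu_1):=\conv[\sigma(A)\ominus\{\lambda_i,\lambda_{i+1}\}]$.
\item[(R4)] If $\mu_1\notin\partial W(A)$, then
$\cR_A(\mu_1):=\conv\bigl[\bigcup_K\cE_K(\mu_1)\bigr]$, where $K$ runs over all
triples as above.
\end{enumerate}

\begin{theorem}[{Dela Rosa and Woerdeman \cite[Theorem 1.1]{DW}}]\label{main}
Suppose that $A\in\C^{n\times n}$ is normal, that its eigenvalues are not all
collinear, and that none of them is an interior point of $W(A)$. Then, for every
$\mu_1\in W(A)$,
\[
\conv[\cB_A(\mu_1)]=\cR_A(\mu_1).
\]
\end{theorem}

Write $\mu_1=\sum_jt_j\lambda_j$ as a convex combination. The proof in
\cite{DW}, which is the only earlier one that we know, identifies the edges of
$\cR_A(\mu_1)$ and checks, edge by edge, that an $(n-2)$-by-$(n-2)$ matrix built
from the numbers $1/t_j$ is positive semidefinite. This occupies the eighteen
statements of \cite[Sections 4 and 5]{DW}. We also test against half-planes
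$\{\ell>0\}$, but we pass to the orthogonal complement, where the relevant matrix
is
\[
M(t)=\sum_{j=1}^n\frac{t_j}{\ell(\lambda_j)}
\begin{bmatrix}1&\lambda_j\\ \overline{\lambda_j}&|\lambda_j|^2\end{bmatrix}.
\]
This matrix is $2$-by-$2$ and \textit{linear} in $t$. If the half-plane omits
two eigenvalues, linearity alone finishes the proof. If it omits one, a single
use of the Cauchy--Schwarz inequality does. We never need to find the edges of
$\cR_A(\mu_1)$ or to compare isogonal conjugates, and there is no trigonometry,
no induction on $n$, and no reduction to distinct eigenvalues or positive
weights. Beyond textbook facts, the only result we quote is the Li--Sze formula
\eqref{lisze}, which serves to interpret (R1)--(R3).

\section{Preliminaries}

\begin{definition}
Let $\mu$ be a point of a nondegenerate triangle $\conv\{z_1,z_2,z_3\}$ other
than a corner. At each corner, reflect the line to $\mu$ in the angle bisector.
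The common point $w$ of the three reflected lines is the \textit{isogonal
conjugate} of $\mu$.
\end{definition}

If $\mu$ lies on a side, then $w$ is the opposite corner. If $\mu$ has positive
barycentric coordinates $r_1,r_2,r_3$, then those of $w$ are proportional to
\begin{equation}\label{bary}
\frac{|z_2-z_3|^2}{r_1},\qquad\frac{|z_3-z_1|^2}{r_2},\qquad
\frac{|z_1-z_2|^2}{r_3}.
\end{equation}
This classical formula holds because each reflection inverts the ratio of the
distances to two sides, while a barycentric coordinate is proportional to the
distance to a side times the length of that side.

From now on $A$ and $\mu_1$ are as in Theorem \ref{main}; in particular
$n\geq3$. After a unitary similarity, $A=\diag(\lambda_1,\ldots,\lambda_n)$. We
use the parametrization by weights from \cite[Propositions 10--12]{HMP} and
\cite[Section 2]{DW}, and we include the short proofs. Put
\[
\cC:=\Bigl\{t\in\R^n:\ t_j\geq0,\ \sum_jt_j=1,\ \sum_jt_j\lambda_j=\mu_1\Bigr\}.
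\]
For $t\in\cC$, let $\sqrt t$ be the entrywise square root, and set
\[
X_t:=\begin{bmatrix}\sqrt t&A\sqrt t\,\end{bmatrix}\in\C^{n\times2},\qquad
\cB(t):=\{v^*Av:\ v\in\ker X_t^*,\ \|v\|=1\}.
\]
By definition, $\mu_2\in\cB_A(\mu_1)$ means that $\mu_1=u^*Au$ and $\mu_2=v^*Av$
for unit vectors $u,v$ with $v\perp u$ and $v\perp Au$. Multiplying $u$ and $v$
by the same diagonal unitary, we can arrange that $u=\sqrt t$ with $t\in\cC$.
Therefore
\begin{equation}\label{union}
\cB_A(\mu_1)=\bigcup_{t\in\cC}\cB(t).
\end{equation}

The \textit{support} of $t$ is $\{j:t_j\neq0\}$. Call $r\in\cC$ \textit{basic}
if the points $\lambda_j$ indexed by its support are affinely independent. If
$t\in\cC$ is not basic, an affine dependence $d\neq0$ on its support gives
$t\pm\epsilon d\in\cC$ for small $\epsilon>0$, so $t$ is not an extreme point.
Since $\cC$ is compact and convex, \textit{every $t\in\cC$ is a convex
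combination of basic vectors}.

\begin{proposition}\label{basic}
Let $r\in\cC$ be basic with support $S$, and let $K=\{\lambda_j:j\in S\}$. Then
\[
\cB(r)=\begin{cases}
\conv\{\lambda_j:j\notin S\},&\text{if }|S|\leq2,\\
\conv[\{w_K\}\cup\{\lambda_j:j\notin S\}],&\text{if }|S|=3.
\end{cases}
\]
\end{proposition}

\begin{proof}
We have $\rank X_r=\min\{|S|,2\}$. Hence a basis of $\ker X_r^*$ consists of the
standard basis vectors $e_j$ with $j\notin S$ and, when $S=\{a,b,c\}$, the
additional vector
\[
f=\frac{\overline{\lambda_b-\lambda_c}}{\sqrt{r_a}}\,e_a
+\frac{\overline{\lambda_c-\lambda_a}}{\sqrt{r_b}}\,e_b
+\frac{\overline{\lambda_a-\lambda_b}}{\sqrt{r_c}}\,e_c .
\]
These vectors have disjoint supports, so they diagonalize the compression of $A$
to $\ker X_r^*$. The diagonal entries are the $\lambda_j$ with $j\notin S$ and,
when $|S|=3$, the number $f^*Af/f^*f$, which equals $w_K$ by \eqref{bary}.
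\end{proof}

Let $P_j:=\conv\{\lambda_k:k\neq j\}$. Then $\mu_1\in P_j$ if and only if some
vector of $\cC$, and hence some basic vector, has $j$th entry zero. By
Proposition \ref{basic},
\begin{equation}\label{Q}
\cQ:=\conv\bigcup_{r\text{ basic}}\cB(r)
=\conv\bigl[\{\lambda_j:\mu_1\in P_j\}\cup
\{w_K:\mu_1\text{ is interior to }\conv(K)\}\bigr].
\end{equation}
We will show that both sides of Theorem \ref{main} equal this nonempty compact
convex set.

For a Hermitian matrix $H$, let $\nu(H)$ be the number of negative eigenvalues,
that is, the largest dimension of a subspace on which $H$ is negative definite.
Thus $H\leq H'$ in the positive semidefinite order implies $\nu(H)\geq\nu(H')$.
Also $\nu(Y^*HY)\leq\nu(H)$ for every rectangular $Y$ of matching size, with
equality if $Y$ has a right inverse. The next lemma is a form of a known
principle for constrained quadratic forms (see, e.g., \cite{CC,Mad}).

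\begin{lemma}\label{inertia}
Let $H\in\C^{n\times n}$ be Hermitian and invertible, and let
$X\in\C^{n\times2}$ have any rank.
\begin{enumerate}
\item[(i)] If $v^*Hv<0$ for some $v\in\ker X^*$, then $\nu(X^*H^{-1}X)<\nu(H)$.
\item[(ii)] If $v^*Hv>0$ for all nonzero $v\in\ker X^*$, then
$\nu(X^*H^{-1}X)=\nu(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the columns of $F$ be a basis of $\ker X^*$, and put $Y=[\,H^{-1}X\ \ F\,]$.
Then $Y^*HY=X^*H^{-1}X\oplus F^*HF$, so
\begin{equation}\label{count}
\nu(X^*H^{-1}X)+\nu(F^*HF)\leq\nu(H).
\end{equation}
This gives (i). In (ii) we have $\nu(F^*HF)=0$. Moreover, a vector $v=H^{-1}Xy$
that lies in $\ker X^*$ satisfies $v^*Hv=v^*Xy=0$, so $v=0$. The ranges of
$H^{-1}X$ and $F$ thus meet trivially, and their dimensions are $\rank X$ and
$n-\rank X$. Hence $Y$ has a right inverse, and \eqref{count} is an equality.
\end{proof}

\section{Cases for $\mu_1$}

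Li and Sze \cite[Corollary 2.4]{LS} proved that every normal matrix satisfies
\begin{equation}\label{lisze}
\Lambda_2(A)=P_1\cap\cdots\cap P_n.
\end{equation}
With this formula, the four rules (R1)--(R4) all reduce to \eqref{Q}.

\begin{proposition}\label{QR}
For every $\mu_1\in W(A)$, we have $\cR_A(\mu_1)=\cQ$.
\end{proposition}

\begin{proof}
\textbf{Case (R1).} Here $\mu_1\in P_j$ for all $j$, so $\cQ=W(A)$.

\smallskip\noindent
\textbf{Case (R2).} For $j\neq i$, the set $P_j$ contains $\lambda_i$ and
$\Lambda_2(A)$, so it contains $\mu_1$. Then $\mu_1\notin P_i$ by \eqref{lisze}.
No $w_K$ occurs in \eqref{Q}, because $\mu_1\in\partial W(A)$. Hence $\cQ=P_i$.

\smallskip\noindent
\textbf{Case (R3).} By \eqref{lisze}, $\lambda_i\notin P_i$ and
$\lambda_{i+1}\notin P_{i+1}$, so both are simple eigenvalues and corners of
$W(A)$. They are consecutive, so they span an edge that contains no other
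eigenvalue. Thus $\cC$ consists of one vector, with support $\{i,i+1\}$, and
Proposition \ref{basic} applies.

\smallskip\noindent
\textbf{Case (R4).} Let $K$ be a noncollinear triple with $\mu_1\in\conv(K)$, and
let $r$ be the basic vector formed by the barycentric coordinates of $\mu_1$ in
$K$. Then $\cE_K(\mu_1)\subseteq\cB(r)$ by Proposition \ref{basic}. This includes
the case of $\mu_1$ on a side, where $w_K$ is the opposite corner. Hence
$\cR_A(\mu_1)\subseteq\cQ$.

Conversely, the points $w_K$ in \eqref{Q} belong to $\cR_A(\mu_1)$. If
$\mu_1\in P_j$, take a basic $r$ with $r_j=0$. Its support has two or three
elements, since $\mu_1\notin\sigma(A)$. If it has two, the line through the
corresponding eigenvalues meets the interior of $W(A)$. There are then
eigenvalues strictly on both sides of this line, and we add one whose index is
not $j$. Either way we obtain a noncollinear triple $K$ that avoids the index
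$j$ and has $\mu_1\in\conv(K)$. Thus $\lambda_j\in\cE_K(\mu_1)$.
\end{proof}

A point outside $\Lambda_2(A)$ lies in a triangle cut off at a corner of $W(A)$,
as noted in \cite[Section 3]{DW}. We need this fact in the following form.

\begin{lemma}\label{corner}
Suppose $\mu_1\notin P_i$. There is a nondegenerate triangle
$T_i=\conv\{\lambda_i,\lambda_p,\lambda_q\}$ containing $\mu_1$ whose barycentric
coordinate functions $\alpha_i,\alpha_p,\alpha_q:\C\to\R$ satisfy
\[
\alpha_i(\lambda_j)\leq0,\qquad\alpha_p(\lambda_j)\geq0,\qquad
\alpha_q(\lambda_j)\geq0\qquad\text{for all }j\neq i.
\]
\end{lemma}

\begin{proof}
Since $P_i\neq W(A)$, the eigenvalue $\lambda_i$ is simple and is a corner of
$W(A)$. On each of the two edges at $\lambda_i$, take the nearest other
eigenvalue, and call these $\lambda_p$ and $\lambda_q$. The lines $\alpha_p=0$
and $\alpha_q=0$ support $W(A)$, so $\alpha_p,\alpha_q\geq0$ on $W(A)$. A point
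of $W(A)$ with $\alpha_i>0$ therefore lies in the interior of $T_i$ or on
$[\lambda_i,\lambda_p)\cup[\lambda_i,\lambda_q)$. The first set contains no
eigenvalue, by the hypothesis on $A$, and the second contains only $\lambda_i$.
This proves the inequalities.

It remains to see that $\alpha_i(\mu_1)>0$. Choose $z\in P_i$ with
$\mu_1\in[\lambda_i,z]$. If $\alpha_i(\mu_1)\leq0$, then $\alpha_i$ vanishes at
some $z'\in[\lambda_i,\mu_1]$. But then
$z'\in[\lambda_p,\lambda_q]\subseteq P_i$, and so $\mu_1\in[z',z]\subseteq P_i$,
contrary to assumption.
\end{proof}

We write $r^{(i)}$ for the basic vector
$\alpha_i(\mu_1)e_i+\alpha_p(\mu_1)e_p+\alpha_q(\mu_1)e_q$.

\section{$\mu_1\notin\Lambda_2(A)$: $M(t)\leq M(r^{(i)})$}

Let $\ell:\C\to\R$ be a real affine function that vanishes at no eigenvalue, and
put $H:=\diag(\ell(\lambda_1),\ldots,\ell(\lambda_n))$. For $\ell(z)\neq0$ and
$t\in\R^n$, define
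\[
G(z):=\frac1{\ell(z)}\begin{bmatrix}1&z\\ \overline z&|z|^2\end{bmatrix},
\qquad M(t):=\sum_{j=1}^nt_jG(\lambda_j).
\]
For $t\in\cC$, the $j$th row of $X_t$ is $\sqrt{t_j}\,[\,1\ \ \lambda_j\,]$, so
\begin{equation}\label{gram}
M(t)=X_t^*H^{-1}X_t.
\end{equation}
The following lemma rests on the form of the Cauchy--Schwarz inequality that
also appears in \cite[Lemma 4.6]{DW}.

\begin{lemma}\label{CS}
Let $z=\sum_ka_k\lambda_k$, where the $a_k$ are real, $\sum_ka_k=1$, and
$a_k\ell(\lambda_k)\geq0$ for all $k$. Then $\ell(z)>0$ and
$G(z)\leq\sum_ka_kG(\lambda_k)$.
\end{lemma}

\begin{proof}
The weights $a_k\ell(\lambda_k)$ are not all zero, and their sum is $\ell(z)$.
Given $\xi\in\C^2$, put $g(\zeta)=\xi_1+\xi_2\zeta$, so that
$\xi^*G(\zeta)\xi=|g(\zeta)|^2/\ell(\zeta)$. The Cauchy--Schwarz inequality with
these weights gives
\[
|g(z)|^2=\Bigl|\sum_ka_k\ell(\lambda_k)\,\frac{g(\lambda_k)}{\ell(\lambda_k)}\Bigr|^2
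\leq\ell(z)\sum_ka_k\frac{|g(\lambda_k)|^2}{\ell(\lambda_k)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{compare}
Suppose that $\mu_1\notin P_i$ and that $\ell(\lambda_i)<0<\ell(\lambda_j)$ for
all $j\neq i$. Then $M(t)\leq M(r^{(i)})$ for every $t\in\cC$.
\end{proposition}

\begin{proof}
Let $k$ range over the indices $i,p,q$ of Lemma \ref{corner}. For $j\neq i$, that
lemma gives $\alpha_k(\lambda_j)\ell(\lambda_k)\geq0$, so
$G(\lambda_j)\leq\sum_k\alpha_k(\lambda_j)G(\lambda_k)$ by Lemma \ref{CS}. For
$j=i$ the two sides are equal. Multiply by $t_j$ and sum over $j$. Since each
$\alpha_k$ is affine, we get
\[
M(t)\leq\sum_k\alpha_k(\mu_1)G(\lambda_k)=M(r^{(i)}).\qedhere
\]
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{union}, \eqref{Q} and Proposition \ref{QR}, it is enough to show that
$\cB(t)\subseteq\cQ$ for all $t\in\cC$. Suppose instead that
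$\mu_2\in\cB(t)\setminus\cQ$. Choose a real affine function $\ell$ with
$\ell(\mu_2)<0<\min_{\cQ}\ell$. After adding a small constant, we may assume that
$\ell$ vanishes at no eigenvalue. Define $H$ and $M$ as in Section 4.

Every unit vector $v$ satisfies $v^*Hv=\ell(v^*Av)$. So the form $v^*Hv$ takes a
negative value on $\ker X_t^*$, and it is positive definite on $\ker X_r^*$ for
every basic $r$. By Lemma \ref{inertia} and \eqref{gram},
\begin{equation}\label{key}
\nu(M(t))<\nu(H)=\nu(M(r))\qquad\text{for every basic }r.
\end{equation}
As $M(r)$ is $2$-by-$2$, only two values of $\nu(H)$ are possible.

\smallskip\noindent
\textbf{Case 1}: $\nu(H)=2$. Then $M(r)$ is negative definite for every basic
$r$. By linearity, $M(t)$ is a convex combination of these matrices, so it is
negative definite too. This contradicts \eqref{key}.

\smallskip\noindent
\textbf{Case 2}: $\nu(H)=1$. Let $i$ be the index with $\ell(\lambda_i)<0$. Then
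$\lambda_i\notin\cQ$, so $\mu_1\notin P_i$ by \eqref{Q}. Proposition
\ref{compare} gives $M(t)\leq M(r^{(i)})$, and hence
$\nu(M(t))\geq\nu(M(r^{(i)}))$. This also contradicts \eqref{key}.
\end{proof}

\section{Concluding remarks}

In the course of their proof, Dela Rosa and Woerdeman also find that in (R4) only
the isogonal conjugates in the corner triangles are needed \cite[Section 6]{DW}.
This is not part of Theorem \ref{main}, but it follows by the same method.

\begin{corollary}
Suppose $\mu_1\notin\Lambda_2(A)\cup\partial W(A)$. Let
$I=\{i:\mu_1\notin P_i\}$, and for $i\in I$ let $w_i$ be the isogonal conjugate
of $\mu_1$ in $T_i$. Then
\[
\conv[\cB_A(\mu_1)]=\conv[\{w_i:i\in I\}\cup\{\lambda_j:j\notin I\}].
\]
\end{corollary}

\begin{proof}
Call the right side $\cQ'$. The set $I$ is nonempty by \eqref{lisze}. For
$i\in I$, the sides of $T_i$ lie in $\partial W(A)\cup P_i$, so $\mu_1$ is
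interior to $T_i$. Hence $\cB(r^{(i)})\subseteq\cQ'\subseteq\cQ$. If $A$ has only
three distinct eigenvalues, then $\cQ'=\cQ$, so assume that it has more. Repeat
Section 5 with $\cQ'$ in place of $\cQ$. Now \eqref{key} holds for the vectors
$r^{(i)}$, and $\ell(\lambda_j)<0$ forces $j\in I$. Case 2 is unchanged.

In Case 1, let $\ell(\lambda_i),\ell(\lambda_k)<0$ with $i\neq k$. Since
$i,k\in I$, the supports of $r^{(i)}$ and $r^{(k)}$ have the form $\{p,i,k\}$ and
$\{i,k,q\}$, where $\lambda_p,\lambda_i,\lambda_k,\lambda_q$ are four consecutive
distinct eigenvalues on $\partial W(A)$. For $j\neq i,k$, the chord
$[\lambda_i,\lambda_j]$ meets $[\lambda_p,\lambda_q]$ in a point other than
$\lambda_i$. Thus $\lambda_j=a\lambda_p+b\lambda_q-c\lambda_i$ with $a,b,c\geq0$
and $a+b-c=1$. Applying Lemma \ref{CS} to each such $j$ and summing, we get
$M(t)\leq M(t')$ for a vector $t'\in\R^n$ supported in $\{p,i,k,q\}$ with
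\[
\sum_jt'_j=1,\qquad\sum_jt'_j\lambda_j=\mu_1,\qquad t'_p,t'_q\geq0.
\]
The two equations describe the line through $r^{(i)}$ and $r^{(k)}$, and the
inequalities place $t'$ between these points. So $M(t')$ is negative definite,
and therefore so is $M(t)$, which contradicts \eqref{key}.
\end{proof}

Matrices with eigenvalues in the interior of $W(A)$ are left as an open problem
in \cite[Section 7]{DW}, where a numerical example indicates that Theorem
\ref{main} can fail for them. Our proof of $\conv[\cB_A(\mu_1)]=\cQ$ excludes
interior eigenvalues at one point only, in Lemma \ref{corner}. This identity
therefore holds for every normal matrix with noncollinear spectrum, provided that
no eigenvalue is interior to a triangle $T_i$ with $\mu_1\notin P_i$. We do not
settle the remaining case.

\end{document}
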